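# A short proof of the Chiantini–Coppens theorem on lines in trisecant planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiantini and Coppens proved that the lines lying in trisecant planes of an irreducible nondegenerate surface $S\subset\mathbb P^r$, $r\ge5$, form an 8-dimensional family, unless $S$ is a cone or a rational normal quartic scroll. We give a short proof. One differential computation shows that, if the dimension drops, then either the general tangent planes of $S$ have a common point, or $r=5$ and the projection of $S$ from two of its general points is a quadric. In the first case $S$ is a cone. In the second it has degree four.

## 1. Introduction

We work over $\mathbb C$. Let $S\subset\mathbb P^r$ be an integral nondegenerate projective surface, with arbitrary singularities. Let $G_{1,2}(S)$ be the closure, in the Grassmannian of lines, of the set of lines contained in a plane spanned by three points of $S$. Clearly $\dim G_{1,2}(S)\le 6+2=8$.

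If $r\le4$, a general plane is spanned by its intersection with $S$, so $G_{1,2}(S)$ is the whole Grassmannian. We therefore assume $r\ge5$.

**Theorem** (Chiantini–Coppens [CC]). *Let $S\subset\mathbb P^r$, $r\geq5$, be an integral nondegenerate surface. Then $\dim G_{1,2}(S)<8$ if and only if $S$ is a cone, or $r=5$ and $S$ is a surface of minimal degree $4$ other than the Veronese surface, that is, a rational normal quartic scroll.*

### Previous work

The proof in [CC] first reduces to $\mathbb P^5$. This uses two general theorems proved there (Theorems 1.8 and 1.9) and the classification of surfaces with small secant variety. Eleven further steps construct a three-dimensional family of twisted cubics on $S$, show that it is a linear system, and identify $S$ from the associated map. These steps use Segre's classification of surfaces with a two-dimensional family of plane curves, the Albanese map, and Noether's rationality theorem.

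Later work developed more general theories. Following Terracini [T], Dionisi and Fontanari [DF] translated this kind of defect into a secant defect of the Segre product $\mathbb P^1\times S$, which can be studied through the contact loci of tangent hyperplanes. Chiantini and Ciliberto [CCi2] classified the surfaces that are defective for lines in $(k+1)$-secant $k$-planes. Other extensions are due to Coppens [Cop], Cools [Coo], Ciliberto–Cools [CiCo] and Chiantini–Cools [ChCo]. I know of no proof as short as the one below. I have not consulted the full texts of these five classification papers, so the detailed comparison is with [CC].

### What is new

The contribution is the proof, which covers the full statement and uses no result from the papers above. It needs no secant varieties, no contact loci, no classification theorem of Severi or Segre, and no birational theory of surfaces. It never constructs the twisted cubics.

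The main new step is in §4.2. For general points $x,y\in S\subset\mathbb P^5$, consider the pencil of hyperplanes tangent at $x$ and passing through $y$, and the pencil obtained by exchanging $x$ and $y$. The defect makes these two pencils algebraically dependent, and Bertini's theorem forces the dependence to be bilinear. This bilinear relation is a quadric containing $S$ and singular along the line $xy$, which gives $\deg S=4$. The remaining case, which includes all $r>5$, takes a few lines of linear algebra (§4.1).

The lemma of §3 is a form of Terracini's infinitesimal criterion (compare [DF, Lemma 2.1]), which we prove directly. Projection from tangent spaces is a classical tool, used systematically in [CCi1]. The 3-planes used for the easy implication in §5 already appear in [CC].

## 2. Notation and standard facts

Write $\mathbb P^r=\mathbb P(V)$. We use the same letter for a point and for a nonzero vector representing it, and $\langle\ \rangle$ denotes linear span. For a smooth point $x\in S$, let $T_x\subset V$ be the tangent space at $x$ to the affine cone over $S$. Thus $\dim T_x=3$ and $x\in T_x$.

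"General" means "in a suitable dense Zariski open set". A property of a general triple $(x,y,z)$ may be assumed for all its permutations, and it holds for general $z$ once a general pair $(x,y)$ is fixed. Since $S$ is irreducible and nondegenerate, a general point of $S$ lies outside any given proper subspace.

We use the following textbook facts.

**(P) Projections.** *For a proper subspace $W\subset V$, the image of the projection $S\dashrightarrow\mathbb P(V/W)$ is nondegenerate of dimension $2-\dim(W\cap T_z)$, where $z\in S$ is general.* Indeed, by generic smoothness the cone over the image has dimension equal to the rank of $T_z\to V/W$.

**(B) Bertini's theorem** [L, Theorem 3.3.1]. *If $Y$ is an irreducible variety and $Y\to\mathbb P^2$ is a dominant morphism, then the preimage of a general line is irreducible.*

**(G) General position.** *If $r=5$, a general 3-plane meets $S$ in $\deg S$ points, no four of which are coplanar.* This is the general position theorem [ACGH, p. 109], applied to a general hyperplane section of $S$.

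**(D) Del Pezzo's theorem** [EH]. *If $r=5$, then $\deg S\ge4$. Equality holds exactly for the Veronese surface and the rational normal scrolls $S(0,4)$, $S(1,3)$, $S(2,2)$.* The scroll $S(0,4)$ is a cone. We use this list only to identify the surfaces of degree four.

## 3. The differential condition

**Lemma.** *Suppose that $\dim G_{1,2}(S)<8$. Then for general $x,y,z\in S$ there is a vector $w\in T_z\setminus\langle z\rangle$ such that*

$$
w\in T_x+\langle y,z\rangle\qquad\text{and}\qquad w\in T_y+\langle x,z\rangle. \tag{1}
$$

*Proof.* The linearly independent triples of vectors representing smooth points of $S$ form a smooth variety of dimension $9$. Map it to the Grassmannian by

$$
(x,y,z)\longmapsto L=\langle x-z,\ y-z\rangle .
$$

The image lies in $G_{1,2}(S)$, so at a general triple the kernel $K$ of the differential has dimension at least $2$.

The tangent space to the Grassmannian at $L$ is $\operatorname{Hom}(L,V/L)$. The differential sends $(u,v,w)\in T_x\times T_y\times T_z$ to the homomorphism $x-z\mapsto u-w$, $\ y-z\mapsto v-w$. Hence

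$$
K=\{(u,v,w)\in T_x\times T_y\times T_z:\ u-w\in L,\ \ v-w\in L\}.
$$

By generality, $y$ and $z$ are linearly independent modulo $T_x$, so $T_x\cap L=0$. Likewise $T_y\cap L=0$. Therefore the map $K\to T_z$, $(u,v,w)\mapsto w$, is injective. As $\dim K\ge2$, some element of $K$ has $w\notin\langle z\rangle$. This $w$ lies in $T_x+L$ and in $T_y+L$, which gives (1). ∎

## 4. The classification

Assume $\dim G_{1,2}(S)<8$. The equality $T_x+T_y=V$ is an open condition on pairs of smooth points. So it holds either for no pair or for a general pair.

### 4.1. If two tangent spaces never span $V$, then $S$ is a cone

Let $x,y,z$ be general. Then none of the three points lies in the sum of the tangent spaces at the other two. By (1) we can write

$$
w=u+\alpha y+\beta z=v+\gamma x+\delta z,\qquad u\in T_x,\quad v\in T_y .
$$

Since $y\notin T_x+T_z$, we have $\alpha=0$. Since $x\notin T_y+T_z$, we have $\gamma=0$. Since $z\notin T_x+T_y$, we then have $\beta=\delta$. Thus

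$$
0\ne w-\beta z=u=v\in T_x\cap T_y\cap T_z. \tag{2}
$$

The projection of $S$ from $T_x$ spans $\mathbb P^{r-3}$, so it is not a point. By (P), $\dim(T_x\cap T_y)\le1$.

Now fix a general pair $(x,y)$. By (2), $T_x\cap T_y=\langle p\rangle$ for some $p\neq0$, and $p\in T_z$ for general $z$. By (P), the projection of $S$ from $p$ is a curve. So $S$ is the cone over this curve with vertex $p$.

### 4.2. If two general tangent spaces span $V$, then $S$ is a quartic scroll

Since $\dim V\geq 6$, we now have $r=5$ and $V=T_x\oplus T_y$ for general $x,y$. Fix a general pair $(x,y)$, and put

$$
A=T_x+\langle y\rangle,\qquad B=T_y+\langle x\rangle .
$$

These subspaces have codimension $2$. Choose linear equations $a_1=a_2=0$ for $A$ and $b_1=b_2=0$ for $B$. On $U=S\setminus(\mathbb P(A)\cup\mathbb P(B))$, the projections from $A$ and $B$ are nonconstant morphisms

$$
f=(a_1:a_2),\qquad g=(b_1:b_2)
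$$

to $\mathbb P^1$.

**Step 1. The general fibres of $f$ and $g$ are irreducible.**

By (P), the projection $\tau:S\setminus\mathbb P(T_x)\to\mathbb P(V/T_x)=\mathbb P^2$ is dominant. So for general $y,z$, the line $\ell$ through $\tau(y)$ and $\tau(z)$ is a general line of $\mathbb P^2$. By (B), $\tau^{-1}(\ell)$ is irreducible. Irreducibility is a constructible condition in algebraic families, so this holds for a general triple $(x,y,z)$.

The fibre of $f$ through $z$ is the open subset $U\cap\tau^{-1}(\ell)$ of this curve, so it is irreducible. Exchanging $x$ and $y$ gives the statement for $g$.

**Step 2. The projection of $S$ from the line $xy$ lies in a quadric.**

At a general point $z$, the vector $w$ of the Lemma defines a nonzero tangent vector to $S$. Condition (1) says that $w\in A+\langle z\rangle$ and $w\in B+\langle z\rangle$. In other words, both $df$ and $dg$ kill this tangent vector. Hence the closure of the image of

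$$
(f,g):U\to\mathbb P^1\times\mathbb P^1
$$

is an irreducible curve $D$, which dominates both factors.

A general fibre of $f$ maps onto the corresponding fibre of the first projection $D\to\mathbb P^1$. The former is irreducible and the latter is finite, so the latter is a single point. The same argument applies to $g$. Thus $D$ has bidegree $(1,1)$, and there is a relation

$$
\sum_{i,j=1}^2c_{ij}\,a_ib_j=0\quad\text{on }S,\qquad (c_{ij})\ne0. \tag{3}
$$

The forms $a_1,a_2,b_1,b_2$ are linearly independent because $A+B=V$, and they all vanish at $x$ and $y$. They are therefore coordinates on $\mathbb P(V/\langle x,y\rangle)=\mathbb P^3$. So (3) defines a quadric $Q\subset\mathbb P^3$ containing the projection of $S$.

**Step 3. The degree of $S$ is at most $4$.**

Let $\Lambda$ be a general 3-plane through $x$ and $y$. It projects to a general line of $\mathbb P^3$, which meets $Q$ in at most two points. Hence $S\cap\Lambda$ lies in the union of two planes, each containing $x$ and $y$.

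The triples $(x,y,\Lambda)$ with $x,y$ distinct points of $S\cap\Lambda$ form an irreducible variety, namely a Grassmann bundle over the pairs $(x,y)$. This variety dominates the Grassmannian of 3-planes. So our $\Lambda$ is a general 3-plane of $\mathbb P^5$, and (G) applies. Each of the two planes then contains at most one point of $S\cap\Lambda$ other than $x$ and $y$. Therefore $\deg S\le4$.

**Conclusion.** By (D), $S$ is a rational normal quartic scroll or the Veronese surface. The Veronese surface consists of the squares $l^2$ of linear forms in three variables, and its tangent spaces at $l^2$ and $m^2$ both contain $lm$. Since $T_x\cap T_y=0$, our surface is not the Veronese surface.

## 5. The converse

It suffices to find a family of 3-planes, of dimension at most $3$, such that three general points of $S$ lie in one of its members. The lines in a 3-plane form a 4-dimensional family, so this gives $\dim G_{1,2}(S)\le3+4=7$.

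If $S$ is a cone, take the 3-planes spanned by three general rulings.

If $S$ is $S(2,2)$ or $S(1,3)$, then in suitable coordinates it is the locus where the matrix

$$
M=\begin{pmatrix}X_0&X_1&X_3&X_4\\X_1&X_2&X_4&X_5\end{pmatrix},
\quad\text{respectively}\quad
M=\begin{pmatrix}X_0&X_2&X_3&X_4\\X_1&X_3&X_4&X_5\end{pmatrix},
$$

has rank one. For $0\ne c\in\mathbb C^4$, the two entries of $Mc$ are linearly independent forms, because the first is nonzero and the second is obtained from it by raising every index by one. So $Mc=0$ defines a 3-plane $\Lambda_c$, depending on $[c]\in\mathbb P^3$.

At a point of $S$ the matrix $M$ has rank one, so requiring $\Lambda_c$ to contain that point is one linear condition on $c$. Hence any three points of $S$ lie in some $\Lambda_c$. This completes the proof of the Theorem. ∎
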